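\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Pc}{\mathcal P_c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title{A short proof of Welschinger's congruence for complex orientations\\[1ex]
\large Une preuve courte de la congruence de Welschinger sur les orientations complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: dividing real curve, complex orientation, form of an involution.}
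\footnotetext{AMS classification: 14P25.}}

\noindent{\bf R\'esum\'e:}
Nous red\'emontrons la congruence de Welschinger pour les $J$-courbes r\'eelles
s\'eparantes. L'invariance de l'application $\Pc$ s'obtient en d\'eveloppant une forme
bilin\'eaire sym\'etrique, et la classe du cycle $\A_l$ se d\'eduit de l'identit\'e
$\A_l-c\A_l=\Lambda$.

\medskip
\noindent{\bf Abstract:}
We reprove Welschinger's congruence for dividing real $J$-curves. The invariance of the
map $\Pc$ is obtained by expanding a symmetric bilinear form, and the class of the cycle
$\A_l$ is deduced from the identity $\A_l-c\A_l=\Lambda$. The auxiliary index of the
original statement turns out to be $l$ times an intersection number modulo $2$.

\section*{Introduction}

Let $(X,J)$ be an almost complex $4$-manifold with a \emph{real structure}, that is, an
involution $c$ with $dc\circ J=-J\circ dc$. Its fixed surface is denoted by $X_\R$. A
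\emph{real $J$-curve} is a $c$-invariant embedded surface $\Lambda$, connected or not,
whose tangent planes are complex lines. It is \emph{dividing} if
$\Lambda_\R=\Lambda\cap X_\R$ bounds a half $\Lambda^+$ with
$\Lambda^+\cup c\Lambda^+=\Lambda$ and $\Lambda^+\cap c\Lambda^+=\Lambda_\R$. The
boundary orientation of $\Lambda_\R$ is then called a \emph{complex orientation}. One
would like to know which oriented curves of $X_\R$ arise in this way.

In the projective plane, constraints were found by Arnol'd \cite{Arn} and Rokhlin
\cite{Rokh} in even degree, and by Mishachev \cite{Mish} in odd degree. Zvonilov
\cite{Zvo} treated other surfaces when $\Lambda_\R$ bounds in $X_\R$, and Mikhalkin
\cite{Mikh} found congruences on the hyperboloid. Welschinger \cite{W} gave a common
generalisation for curves such that $[\Lambda_\R]$ is divisible by an integer $l$. He
completes $\Lambda^+$ to a cycle $\A_l$ modulo $l$, evaluates on it a refinement $\Pc$ of
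the form $x\circ c_*x$ \cite[Theorem 2.2]{W}, and computes its class
\cite[Theorem 2.5]{W}. The outcome is the congruence \cite[Corollary 2.6]{W}. See
\cite[\S4.2]{DK} for a survey of such formulas, and \cite{IS} for a recent use of
similar cycles. We know of no proof of the congruence other than the original one.

This note proves these three results (Theorem \ref{main} and Corollary \ref{cong}) using
only general position, elementary intersection theory and the Poincar\'e--Hopf theorem.
The two long steps of the original argument are replaced.
\begin{itemize}
\item In \cite{W}, the invariance of $\Pc$ comes from intersecting a homology in
$X\times[0,1]$ with its conjugate. This requires two boundary lemmas and a local study
at fixed points, where transversality fails. Here we stay in $X$ and expand a square:
see (\ref{expand}). The algebra is that of the Pontryagin square \cite{Wh}.
\item In \cite{W}, the class of $\A_l$ is computed by defining an index from a vector
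field, proving its invariance, displacing the curves of a basis and counting four kinds
of intersection points. Here these points are never counted, because conjugation gives
their total: see (\ref{double}). For $l=0$ this is Rokhlin's argument \cite{Rokh}; what
we add is a correction by half-discs which makes it work modulo $l$. The parity that
appears is close in spirit to the Viro homomorphisms of Smith theory (see \cite{DK}).
\end{itemize}
The remaining step is a displacement along a field $J\xi$. It is Rokhlin's idea, for
which \cite{W} refers to \cite{Rokh}; we keep it and give its proof in full.

The map $\Pc$ is constructed in \S1, and the congruence is proved in \S\S2.1--2.2. In
\S2.3 we check that our statement is the one of \cite{W}, and \S2.4 lists special cases.
The supplementary Theorems 2.8 and 2.9 of \cite{W} are not considered.

\medskip
\noindent{\bf Notations:}

$X$ and all $J$-curves are compact, without boundary. They are of class $C^1$, as is $c$.
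The structure $J$ need only be continuous.

Chains are singular with integer coefficients, and $|A|$ is the support of $A$.

A \emph{cycle modulo $l$} is a chain whose boundary is divisible by $l$. The value $l=0$
is allowed, and congruences are then equalities.

\section{The map $\Pc$}

In this section $X$ is a closed oriented manifold of dimension $2n$, and $c$ is an
orientation preserving involution whose fixed set $X^c$ has dimension at most $n$.

\subsection{Admissible chains}

Two $n$-chains $A,A'$ with $|A|\cap|\partial A'|=|\partial A|\cap|A'|=\emptyset$ have an
intersection number $A\circ A'\in\Z$, obtained by evaluating the Thom class of the
diagonal on $A\times A'$ (see \cite[VII.4 and VIII.13]{Dold}). It is bilinear and
$(-1)^n$-symmetric, and it is a sum of local terms when the intersection is finite. It is
preserved by $c$, and by homotopies during which it remains defined. For cycles modulo
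$l$, it reduces to the intersection form of $H_n(X;\Z/l)$.

Call $A$ \emph{admissible} if $|\partial A|\cap c|A|=\emptyset$. The integer $A\circ cA$
is then defined, and small homotopies of $A$ do not change it.

\begin{lemma}\label{gp}
Let $g:K\to X$ be a map from a finite $\Delta$-complex with skeleta $K^q$. After an
arbitrarily small homotopy, $g(K^{n-1})\cap c\,g(K^n)=\emptyset$.
\end{lemma}

\begin{proof}
Apply ordinary general position three times. As $(n-1)+n<2n$, we can move $K^{n-1}$ off
$X^c$. As $2(n-1)<2n$, we can then make its map to the manifold $(X\setminus X^c)/c$ a
piecewise $C^1$ embedding, so that $g(K^{n-1})$ misses $c\,g(K^{n-1})$. Finally, keeping
their boundaries fixed, we move the $n$-cells off the $(n-1)$-dimensional set
$c\,g(K^{n-1})$. Each of these small homotopies extends to $K$.
\end{proof}

\subsection{The map $\Pc$}

\begin{prop}\label{Pc}
Every class $x\in H_n(X;\Z/l)$ has an admissible representative $A$. If $l$ is even, then
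$$\Pc(x)=A\circ cA\in\Z/2l$$
depends only on $x$. If moreover $x$ is the reduction of $z\in H_n(X;\Z)$, then
$\Pc(x)\equiv z\circ c_*z \pmod{2l}$.
\end{prop}

The generic chains of \cite{W}, which are simplicial and transverse to their conjugates,
are admissible. So $\Pc$ is the map defined there.

\begin{proof}
Finitely many singular simplices, together with their faces, form a finite
$\Delta$-complex $K$ with a map $g:K\to X$. Lemma \ref{gp} therefore gives the first
assertion. The third follows from the second by taking an integer cycle for $A$.

For odd $n$ we have $A\circ cA=cA\circ A=-A\circ cA$, so $\Pc=0$. Let $n$ be even, and let
$A_0$ and $A_1=A_0+l\theta+\partial H$ be admissible representatives of $x$. View
$A_0,A_1,\theta,H$ as chains of one complex $K$ and apply Lemma \ref{gp}; this does not
change $A_i\circ cA_i$. Now $\langle E,F\rangle=g(E)\circ c\,g(F)$ is a symmetric
bilinear form on the whole group of $n$-chains of $K$. Hence
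\begin{equation}\label{expand}
\langle A_1,A_1\rangle-\langle A_0,A_0\rangle
=2l\langle A_0,\theta\rangle+l^2\langle\theta,\theta\rangle
+2\langle A_0+l\theta,\partial H\rangle+\langle\partial H,\partial H\rangle .
\end{equation}
The first two terms are multiples of $2l$, since $l$ is even. So is the third, since the
intersection number of a cycle modulo $l$ with a boundary is a multiple of $l$. The
fourth is the intersection number of two boundaries, which is zero.
\end{proof}

\section{Complex orientations of real $J$-curves}

\subsection{Main result: the congruence}

Let $(X,J,c)$ be as in the introduction, oriented by $J$. Let $\Lambda$ be a dividing
real $J$-curve, with $\Lambda_\R$ oriented as $\partial\Lambda^+$. Assume that
$$[\Lambda_\R]=l[\gamma]\in H_1(X_\R;\Z),\qquad \gamma=\sum_i s_i\lambda_i,\quad s_i\in\Z.$$
Here the $\lambda_i$ are oriented embedded circles, each of which either misses
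$\Lambda_\R$ or is one of its oriented components. As is implicit in \cite{W}, they do
not meet each other. Put $C=\Lambda_\R\cup\bigcup_i\lambda_i$, and let $B_k$ be the
components of $X_\R\setminus C$. The orientable ones, once oriented, form a basis of
$H_2(X_\R,C;\Z)$. By the exact sequence of this pair there are integers $t_k$, zero for
non-orientable $B_k$, such that
$$B=\sum_k t_kB_k\quad\text{satisfies}\quad\partial B=l\gamma-\Lambda_\R .$$
Fix any such integers. With Viro's notation \cite{Viro}, set
$$\A_l=\Lambda^++B,\qquad \int_{X_\R}\ind^2d\chi=\sum_k t_k^2\,\chi(B_k).$$
Since $c$ fixes $B$ and reverses the orientation of $\Lambda$,
\begin{equation}\label{basic}
\partial\A_l=l\gamma,\qquad \A_l-c\A_l=\Lambda .
\end{equation}

A \emph{real chart} at $p\in X_\R$ is a chart centred at $p$, with values in $\C^2$, in
which $c$ is complex conjugation and $J_p$ is multiplication by $i$. To get one, take a
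chart $\varphi$ whose differential at $p$ identifies $(T_pX,J,dc)$ with
$(\C^2,i,\mathrm{conj})$, and replace it by $\frac12(\varphi+\overline{\varphi\circ c})$.

\begin{theo}[{\cite[Theorem 2.2]{W}}]\label{main}
For every $l$, we have $[\A_l]\circ c_*[\A_l]\equiv-\int_{X_\R}\ind^2d\chi \pmod l$. For
even $l$,
$$\Pc([\A_l])\equiv-\int_{X_\R}\ind^2d\chi\pmod{2l}.$$
\end{theo}

\begin{proof}
It is enough to deform $\A_l$ into an admissible chain $A$ with
$A\circ cA=-\sum t_k^2\chi(B_k)$. Take a continuous vector field $\xi$ on $X_\R$ with
finitely many zeros, which is tangent to $C$, nonzero on $C$, and positive along
$\Lambda_\R$. Extend $J\xi$ to a vector field $w$ on $X$. Along $X_\R$ we have
$dc(w)=-w$, and along $\Lambda_\R$ the field $w$ points into $\Lambda^+$.

Let $f_\eps:X\to X$ be the composite of the maps $z\mapsto z+\eps\rho(z)w(z)$, taken in
the charts of a finite atlas, where $\rho$ runs through a partition of unity. (This
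replaces the flow of $w$, which a continuous field need not have.) For every $C^1$
function $h$,
\begin{equation}\label{speed}
h\circ f_\eps=h+\eps\,dh(w)+o(\eps)\quad\text{uniformly on }X.
\end{equation}
Near a zero $p$ of $\xi$ we use only one chart, a real chart at $p$. For real $x$ near $p$
this gives
\begin{equation}\label{graph}
f_\eps(x)=x+i\eps\eta(x),\qquad cf_\eps(x)=x-i\eps\eta(x).
\end{equation}
Here $\eta=-iJ\xi$ is real, and it has the same index at $p$ as $\xi$ because $J_p=i$.

Put $Y=\Lambda^+\cup X_\R$. We claim that, for small $\eps>0$, if $x,y\in Y$ and
$f_\eps(x)=cf_\eps(y)$, then $x=y$ is a zero of $\xi$. Otherwise take a convergent
sequence of counterexamples with $\eps\to0$. Since $Y\cap cY=X_\R$, the points $x$ and
$y$ tend to the same point $p\in X_\R$. By (\ref{graph}), $\xi(p)\neq0$. Choose a
function $h_0$ with $dh_0(w)>0$ at $p$, and put $h=h_0-h_0\circ c$. Then $h\circ c=-h$,
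and $dh(w)>0$ at $p$. Moreover $h\geq0$ on $Y$ near $p$, since $h$ vanishes on $X_\R$ and,
if $p\in\Lambda_\R$, increases into $\Lambda^+$. By (\ref{speed}), the numbers
$h(f_\eps(x))$ and $h(f_\eps(y))$ are eventually both positive. But they are opposite,
which proves the claim.

Thus $A=f_\eps(\A_l)$ is admissible and meets $cA$ only at zeros of $\xi$. At a zero
$p\in B_k$, both graphs (\ref{graph}) have multiplicity $t_k$. Their local intersection
number is the index of $\eta$ for the orientation $(x_1,x_2,y_1,y_2)$ of
$\R^2\oplus i\R^2$, which is opposite to the complex one. So $p$ contributes $-t_k^2$ times
the index of $\xi$. Since $\xi$ is tangent to $C$ and nonzero on it, the indices in $B_k$
add up to $\chi(B_k)$ by the Poincar\'e--Hopf theorem.
\end{proof}

\subsection{Computation of the class $[\A_l]$}

For a real $J$-curve $v$, let $\sigma(v)\in\{0,1\}$ be the intersection number modulo $2$
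of $v_\R$ and $\gamma$ in $X_\R$.

\begin{theo}\label{class}
For every real $J$-curve $v$, the integer $v\circ\Lambda+l\sigma(v)$ is even, and
$$[v]\circ[\A_l]\equiv\tfrac12\big(v\circ\Lambda+l\sigma(v)\big)\pmod l .$$
\end{theo}

\begin{cor}[{\cite[Theorem 2.5 and Corollary 2.6]{W}}]\label{cong}
Assume that $\Tor_1(H_1(X;\Z),\Z/l)=0$, and that real $J$-curves $v^1,\dots,v^n$ form a
basis of $H_2(X;\Z)/\Tors$, with intersection matrix $Q$. Put
$$r_m=\tfrac12\big(v^m\circ\Lambda+l\sigma(v^m)\big),\qquad
\alpha=\sum_m(Q^{-1}r)_m[v^m].$$
Then $[\A_l]$ is the reduction of $\alpha$ modulo $l$ (up to torsion if $l=0$), and
$$\int_{X_\R}\ind^2d\chi\ \equiv\ -\alpha\circ c_*\alpha\ =\ r^{T}Q^{-1}r$$
modulo $2l$ for even $l$, and modulo $l$ for odd $l$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{class}]
Adding to $\A_l$ a chain of $X_\R$ multiplied by $l$ changes neither its class modulo $l$
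nor the identity $\A_l-c\A_l=\Lambda$. In (\ref{basic}) we may therefore replace $\gamma$
by any homologous cycle of $X_\R$. Choose it to meet $v_\R$ in $N$ points, near each of
which it is a straight segment transverse to $v_\R$ in a real chart. Then
$N\equiv\sigma(v)\pmod2$.

Write the $j$-th segment as $[-1,1]\,u$, with $u\in\R^2$ small, and let
$$\delta_j=\{\zeta u:\ |\zeta|\leq1,\ \operatorname{Im}\zeta\geq0\}$$
be the complex half-disc having it as diameter. The full disc $\delta_j-c\delta_j$ meets
$v$ only at its centre, with sign $+1$, because the two tangent planes there are distinct
complex lines.

The chain $A=\A_l-l\sum_j\delta_j$ represents $[\A_l]$. In its boundary the diameters are
replaced by semicircles, so $|\partial A|$ misses $v$ and the integer $v\circ A$ is
defined. Since $c$ preserves the orientation of $X$ and reverses that of $v$, we have
$v\circ cA=-v\circ A$. Hence
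\begin{equation}\label{double}
2\,v\circ A=v\circ(A-cA)=v\circ\Lambda-l\sum_jv\circ(\delta_j-c\delta_j)
=v\circ\Lambda-lN .
\end{equation}
The right-hand side is congruent to $v\circ\Lambda+l\sigma(v)$ modulo $2l$. Divide by $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cong}]
By universal coefficients, $[\A_l]$ is the reduction of an integer class $z$. By Theorem
\ref{class}, $[v^m]\circ(z-\alpha)\equiv0\pmod l$ for all $m$. As $Q$ is unimodular,
$z-\alpha\in lH_2(X;\Z)+\Tors$. If $l\neq0$, the group
$\Tors H_2\cong\Tors H^2\cong\Tors H_1$ has order prime to $l$, so it lies in
$lH_2(X;\Z)$. This proves the first assertion. The congruence follows from Theorem
\ref{main} and Proposition \ref{Pc}, since torsion does not affect intersection numbers
and $c_*\alpha=-\alpha$.
\end{proof}

\subsection{Complement: the index $i(\lambda,\A_l)$}

In \cite{W}, the curves $v^m$ are assumed transverse to $\Lambda$, and Corollary
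\ref{cong} is stated with an index $i(v^m_\R,\A_l)\in\Z/2l$ in place of $l\sigma(v^m)$.
We show that the two are equal.

The index is defined as follows. Let $\lambda\subset X_\R$ be a closed curve transverse to
$\Lambda_\R$. Let $\zeta$ be a nowhere zero section of $TX_\R|_\lambda$ whose normal
component has only simple zeros, none of them on $C$. At a point where $\lambda$ crosses
$C$, put $\epsilon=1$ if $\zeta$ and the oriented curve $C$ point to the same side of
$\lambda$, and $\epsilon=-1$ otherwise. At a zero of the normal component in an oriented
$B_k$, put $\epsilon=1$ if this component turns positively around the zero, and
$\epsilon=-1$ otherwise. Then $i(\lambda,\A_l)$ is the sum modulo $2l$ of the numbers
$\epsilon$ over $\lambda\cap\Lambda_\R$ and of the numbers $2\epsilon t_k$ over these
zeros.

\begin{lemma}
$i(\lambda,\A_l)\equiv l\,(\lambda\circ\gamma)\pmod{2l}$, where $\lambda\circ\gamma$ is
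the intersection number modulo $2$ in $X_\R$.
\end{lemma}

\begin{proof}
A small move of the circles $\lambda_i\not\subset\Lambda_\R$ changes neither side, so we
may assume that $\lambda$ is transverse to $C$. Travel along $\lambda$ and record the
multiplicity of $B$ for the local orientation $(\lambda',\zeta)$. At a zero of the normal
component this orientation is reversed, and the multiplicity jumps by $2\epsilon t_k$.
Since $\partial B=l\gamma-\Lambda_\R$, it jumps by $\epsilon$ across $\Lambda_\R$ and by
$-\epsilon ls_i$ across $\lambda_i$; these two jumps add when
$\lambda_i\subset\Lambda_\R$. On a closed curve the jumps sum to zero. So the index is
$l\sum\epsilon s_i$, the sum being over the crossings with the $\lambda_i$.
\end{proof}

\subsection{Some consequences}

\subsubsection{The formulas of Rokhlin and Mishachev}

Let $\Lambda$ have degree $d$ in $\C P^2$, and let $v^1$ be a real line. For even $d$,
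Corollary \ref{cong} with $l=0$ gives Rokhlin's formula $\int\ind^2d\chi=d^2/4$.

For odd $d$, let $\gamma$ be the one-sided component of $\Lambda_\R$. Orient the $B_k$ as
parts of the disc $\R P^2\setminus\gamma$ with boundary $2\gamma$. There are odd integers
$u_k$ with $\partial\sum u_kB_k=-2\Lambda_\R$, and for any odd $l$ we may take
$t_k=(u_k+l)/2$. The corollary gives $\sum u_k^2\chi(B_k)\equiv d^2\pmod l$. As $l$ is
arbitrarily large, the two sides are equal. This is Mishachev's formula.

\subsubsection{Congruences of Arnol'd type}

Let $F\subset X_\R$ be a compact surface with boundary $\Lambda_\R$, orientable or not.
Cut it into orientable pieces along disjoint interior circles, and take as $\lambda_i$
these circles and the components of $\Lambda_\R$. Put $t_k=1$ on the pieces and $t_k=0$
elsewhere. Then $\partial B+\Lambda_\R$ has even coefficients, so we are in the case
$l=2$, with $\int\ind^2d\chi=\chi(F)$. Thus $\Pc([\Lambda^++F])\equiv-\chi(F)\pmod4$ and,
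under the hypotheses of Corollary \ref{cong}, $\chi(F)\equiv r^TQ^{-1}r\pmod4$. These are
Theorem 2.3 and Corollary 2.7 of \cite{W}.

\subsubsection{Fibred surfaces}

Suppose that the basis in Corollary \ref{cong} consists of a fibre $v$ and a section $e$
of a fibration, with $e\circ e=\nu$, and that $[\Lambda]=a[v]+b[e]$. Then
$r=\frac12\big(b+l\sigma(v),\,a+\nu b+l\sigma(e)\big)$. With the same moduli as in the
corollary, we get
$$\int_{X_\R}\ind^2d\chi\equiv\tfrac12\big(b+l\sigma(v)\big)
\Big(a+l\sigma(e)+\tfrac\nu2\big(b-l\sigma(v)\big)\Big),$$
which is the formula of \cite[Theorem 3.2]{W}.

\begin{thebibliography}{99}

\bibitem{Arn} V.~I.~Arnol'd, Distribution of ovals of the real plane of algebraic curves,
of involutions of four-dimensional smooth manifolds, and the arithmetic of integer-valued
quadratic forms, \emph{Funct. Anal. Appl.} 5 (1971).

\bibitem{DK} A.~Degtyarev, V.~Kharlamov, Topological properties of real algebraic
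varieties: du c\^ot\'e de chez Rokhlin, \emph{Russian Math. Surveys} 55 (2000);
arXiv:math/0004134.

\bibitem{Dold} A.~Dold, \emph{Lectures on Algebraic Topology}, Springer, 1972.

\bibitem{IS} I.~Itenberg, E.~Shustin, Quantum index, Arnold--Rokhlin surfaces, and real
enumerative geometry, arXiv:2607.21251.

\bibitem{Mikh} G.~Mikhalkin, The complex separation and extensions of Rokhlin congruence
for curves on surfaces, arXiv:alg-geom/9206009.

\bibitem{Mish} N.~M.~Mishachev, Complex orientations of plane $M$-curves of odd degree,
\emph{Funct. Anal. Appl.} 9 (1975).

\bibitem{Rokh} V.~A.~Rokhlin, Complex orientations of real algebraic curves,
\emph{Funct. Anal. Appl.} 8 (1974).

\bibitem{Viro} O.~Ya.~Viro, Some integral calculus based on Euler characteristic, in
\emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988.

\bibitem{W} J.-Y.~Welschinger, Orientations complexes des $J$-courbes r\'eelles,
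arXiv:math/9906090.

\bibitem{Wh} J.~H.~C.~Whitehead, On simply connected, 4-dimensional polyhedra,
\emph{Comment. Math. Helv.} 22 (1949).

\bibitem{Zvo} V.~I.~Zvonilov, Complex orientations of real algebraic curves with
singularities, \emph{Soviet Math. Dokl.} 27 (1983).

\end{thebibliography}

\end{document}
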